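\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ts}{\mathfrak{t}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\Hty}{\mathcal{H}}
\newcommand{\cH}{c\widetilde{H}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\spinc}{\mathrm{spin}^c}

\begin{document}

\title[Floer spectra of almost-rational plumbings]{A short computation of the Seiberg-Witten Floer spectra of almost-rational plumbings}
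\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Sasahira, and Stoffregen showed that the Seiberg-Witten Floer spectrum of an almost-rational plumbed homology sphere is determined by its graded root, both $S^1$- and $\Pin(2)$-equivariantly. We give a shorter proof. In the first case we show only that the Bauer-Furuta classes of the plumbing generate the Floer homology, and then count ranks. In the second we obtain the equivalence directly from the spin complement of the Wu spheres.
\end{abstract}
\maketitle

\section{Introduction}

Finite-dimensional approximation of the Seiberg-Witten equations, introduced by Furuta \cite{Furuta}, leads to the Bauer-Furuta invariants of closed $4$-manifolds \cite{BF} and to Manolescu's Floer spectrum $\SWF(Y,\s)$ of a $\spinc$ rational homology sphere \cite{Man03}. The homology of this spectrum is accessible, since it agrees with monopole and Heegaard Floer homology \cite{LM}. Its homotopy type is much harder to find.

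Dai, Sasahira, and Stoffregen \cite{DSS} determined it for boundaries of almost-rational (AR) plumbings. Their answer is a union of representation spheres, read off from the lattice homology of Ozsv\'ath-Szab\'o \cite{OS} and N\'emethi \cite{Nem05,Nem08}. It has since been adapted to other symmetry groups \cite{KPT,Jo} and applied to intersection forms of spin $4$-manifolds \cite{Hakamada}. The purpose of this note is to simplify its proof.

\subsection{Statement of results}

Let $\Gamma$ be an AR plumbing graph with boundary $Y_\Gamma$. Let $[k]$ be the class of characteristic vectors corresponding to a $\spinc$-structure $\s$ on $Y_\Gamma$, and let $\Hty(\Gamma,[k])$ be the lattice spectrum, recalled in Sections~\ref{sec:model} and \ref{sec:symmetric}. The following are Theorems 1.1 and 1.2 of \cite{DSS}.

\begin{theorem}\label{thm:circle}
For every $\s$, the spectra $\Hty(\Gamma,[k])$ and $\SWF(Y_\Gamma,\s)$ are $S^1$-equivariantly homotopy equivalent.
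\end{theorem}

\begin{theorem}\label{thm:pin}
If $\s$ is self-conjugate, they are $\Pin(2)$-equivariantly homotopy equivalent.
\end{theorem}

We keep the comparison map of \cite{DSS}, which is assembled from Bauer-Furuta maps using an adjunction relation and tested with the Whitehead theorem. We replace the two long steps of that proof.

The first step is to show that this map is an isomorphism on homology. An abstract isomorphism between the two groups does not suffice for this, so \cite[Section 9]{DSS} repeats the proof of the lattice isomorphism theorem for Floer spectra. That requires an exact sequence in lattice cohomology, its compatibility with the surgery sequence, blow-down invariance, several nested inductions, and a duality argument. We observe that the abstract isomorphism does suffice once the map is known to be onto. Surjectivity takes one short induction, in which signs play no role. The inductive move, raising the framing of one vertex, is borrowed from \cite{OS,Nem05}.

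The second step is $\Pin(2)$-equivariance. In \cite[Section 6.3]{DSS} the map is equivariant only away from a central piece. The theorem is recovered by identifying a cofiber, using successive lifting arguments and the tom Dieck splitting; the $\mathrm{O}(2)$-version in \cite{KPT} follows the same route. We instead show that the central Bauer-Furuta map is itself the map of a spin cobordism, so that it is already equivariant. The cobordism is the complement of the Wu spheres. Removing or coning off these spheres is a familiar device in the study of the Neumann-Siebenmann invariant; see Saveliev \cite{Saveliev}.

Two substantial inputs of \cite{DSS} remain: the surgery exact triangle of Sasahira and Stoffregen, and the comparison with Heegaard Floer homology. We use the latter for ranks, whereas \cite{DSS} needs it for a vanishing statement. Both are stated in Section~\ref{sec:review}.

\subsection*{Organization}
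Section~\ref{sec:overview} defines the lattice spectrum and outlines the argument. Section~\ref{sec:review} collects the results we quote. Sections~\ref{sec:circle} and \ref{sec:pin} prove Theorems~\ref{thm:circle} and \ref{thm:pin}.

\section{Overview}\label{sec:overview}

\subsection{Lattice homology}\label{sec:lattice}

Let $\Gamma$ be a negative-definite plumbing forest. Write $W_\Gamma$ for the plumbed $4$-manifold (the boundary sum over the components of $\Gamma$) and $Y_\Gamma$ for its boundary. A vertex $v$ gives a sphere $E_v\subset W_\Gamma$ with Poincar\'e dual $v^*$. We identify $\spinc$-structures on $W_\Gamma$ with characteristic vectors $k$ by means of $c_1$. Those restricting to a given $\s$ form a coset $[k]$ of the lattice spanned by the vectors $2v^*$. The weight
\[
w(k)=\tfrac14\left(k^2+|\Gamma|\right)
\]
is constant modulo $2\Z$ on $[k]$.

The zeroth lattice homology $R=R(\Gamma,[k])$ is a graded $\Z[U]$-module, with $\deg U=-2$. It has a generator of degree $w(k)$ for each $k\in[k]$, and the relations
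\begin{equation}\label{eq:edge}
k=U^{(w(k')-w(k))/2}\,k' \qquad\text{whenever } k'=k\pm2v^* \text{ and } w(k')\ge w(k).
\end{equation}
For $m\in w(k)+2\Z$, let $L_m$ be the union of the lattice cubes of $[k]$ whose vertices all have weight at least $m$. This is a finite complex, contractible for $m\ll0$ \cite[Corollary 3.2.5]{Nem08}. The group $R_m$ is free on the components of $L_m$. These components, joined according to the action of $U$, form the \emph{graded root}.

Let $K$ be the canonical class, so that $K(E_v)=-E_v^2-2$. The graph $\Gamma$ is \emph{rational} if $K(x)+x^2<0$ for every nonzero $x=\sum x_v[E_v]$ with all $x_v\geq0$. This condition passes to subgraphs, and holds for a graph with no edges. For rational $\Gamma$ we have $R\cong\Z[U]$, generated by a vector of maximal weight. (See \cite[Theorem 6.3]{Nem05} for trees, and take tensor products for forests.) A tree is \emph{AR} if it is rational, or becomes so when the framing of one vertex is lowered.

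For AR graphs the components of each $L_m$ are acyclic \cite[Theorem 4.3.3]{Nem08}. We use this only to match up the models of the lattice spectrum, in Remark~\ref{rem:cubes} and Section~\ref{sec:symmetric}.

\subsection{The lattice spectrum}\label{sec:model}

For $m\in\Q$ let $S[m]=S^{(m/2)\C}$, formally suspended if necessary. Write $U\colon S[m-2]\to S[m]$ for the standard inclusion.

\begin{definition}
A \emph{chain} is a sequence $c=(k_0,a_1,k_1,\dots,a_n,k_n)$ with $k_i\in[k]$, $a_i\in w(k)+2\Z$, and $a_i\le\min\{w(k_{i-1}),w(k_i)\}$. Let $R(c)$ be the module with generators $x_i$ of degree $w(k_i)$ and relations
\[
U^{(w(k_{i-1})-a_i)/2}x_{i-1}=U^{(w(k_i)-a_i)/2}x_i .
\]
We say that $c$ \emph{presents} $R$ if $x_i\mapsto k_i$ defines an isomorphism $R(c)\to R$.

Let $\Hty(c)$ be the union of the spheres $S[w(k_i)]$, with the $(i-1)$st and $i$th glued along $S[a_i]$. Precisely, one subtracts a cutoff $\ell\in w(k)+2\Z$, $\ell\ll0$, from all dimensions, glues the resulting $S^1$-spaces, and formally suspends by $(\ell/2)\C$.
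\end{definition}

The leaves of the graded root, listed in a planar order with the heights of the angles between them, give a chain presenting $R$. Its spectrum is $\Hty(\Gamma,[k])$ as defined in \cite[Section 2.2]{DSS}. A path carrying the lattice homology, as in \cite[Section 4.3]{DSS}, is another such chain. We prove Theorem~\ref{thm:circle} for every chain presenting $R$.

\subsection{Outline of proof}

Each $k$ gives a Bauer-Furuta map $f_k\colon S[w(k)]\to\SWF(Y_\Gamma,\s)$. Deleting embedded spheres from $W_\Gamma$ factors this map through a representation sphere (Lemma~\ref{lem:delete}). We apply this three times: to a vertex sphere, to obtain \eqref{eq:edge}; to an exceptional sphere, to handle blow-ups; and to the Wu spheres, to obtain $\Pin(2)$-equivariance. The exact triangle shows that the $f_k$ generate the homology. The rest is a rank count and the Whitehead theorem.

\section{Review of Floer Spectra}\label{sec:review}

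\subsection{Homotopy theory}

Put $G=\Pin(2)=S^1\cup jS^1$. We work in the equivariant Spanier-Whitehead categories of \cite{Man03,Man16}, which allow formal suspension by rational multiples of $\C$ or $\bbH$. All our spectra are \emph{of type SWF}: they are represented by finite complexes on which the group acts freely away from the $S^1$-fixed set, and this fixed set is stably equivalent to $S^0$. Call a map \emph{local} if it is an equivariant equivalence on $S^1$-fixed sets. By \cite[Lemma 3.8]{BF},
\begin{equation}\label{eq:hopf}
\text{a local $S^1$-map } S[a]\to S[b] \text{ equals } \pm U^{e}, \text{ where } e=(b-a)/2\ge0 .
\end{equation}

Let $\cH_m(X)=\widetilde H^{-m}_{S^1}(DX;\Z)$ be co-Borel homology, where $DX$ is the dual of $X$. The $\Z[U]$-module $\cH_*(S[m])$ is free on a fundamental class of degree $m$, and the inclusion $U$ sends the fundamental class to $U$ times the fundamental class. By the localization theorem, a local map induces an isomorphism on $U^{-1}\cH_*$.

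\begin{lemma}\label{lem:whitehead}
A local $S^1$-map or $G$-map which induces an isomorphism on $\cH_*$ is an equivariant equivalence.
\end{lemma}

\begin{proof}
Apply the five lemma to the Gysin sequence
\[
\cdots\to\cH_{m+2}(X)\xrightarrow{U}\cH_m(X)\to\widetilde H_m(X)\to\cH_{m+1}(X)\to\cdots.
\]
The map is then an isomorphism on ordinary homology, and so a non-equivariant equivalence after suspension. The fixed set of any nontrivial subgroup lies in the $S^1$-fixed set, where the map is an equivariant equivalence. The equivariant Whitehead theorem applies.
\end{proof}

\subsection{Relative Bauer-Furuta invariants}

Let $(C,\ts)$ be a connected $\spinc$ cobordism between rational homology spheres $Y_0$ and $Y_1$, with $b_1(C)=0$. We allow $Y_0=\emptyset$, with $\SWF(\emptyset)=S^0$. There is a map, defined up to sign,
\begin{equation}\label{eq:bf}
\Psi_{C,\ts}\colon\Sigma^{q\C}\SWF(Y_0,\ts|_{Y_0})\to\Sigma^{b^+(C)\R}\SWF(Y_1,\ts|_{Y_1}),
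\qquad q=\tfrac18\left(c_1(\ts)^2-\sigma(C)\right);
\end{equation}
see \cite{Man03,Khandhawit}. We need the following standard properties.

\begin{enumerate}[label=(B\arabic*)]
\item\label{b:glue} Up to sign and suspension, the map of a composite cobordism is the composite of the maps \cite{Man07,KLS}.
\item\label{b:local} If $b^+(C)=0$, then $\Psi_{C,\ts}$ is local. If moreover $\ts$ is spin, then $\Psi_{C,\ts}$ underlies a local $G$-map with domain $\Sigma^{(q/2)\bbH}\SWF(Y_0,\ts|_{Y_0})$ \cite{Man03,Man16}.
\item\label{b:psc} If $Y$ has a metric of positive scalar curvature, then $\SWF(Y,\s)=S[d]$ for some $d\in\Q$. For spin $\s$ it is the $G$-sphere $S^{(d/4)\bbH}$ \cite{Man03,Man16}.
\item\label{b:conj} If $Y_0=\emptyset$, $b^+(C)=0$, and $\ts|_{Y_1}$ is self-conjugate, then $j\,\Psi_{C,\ts}\,j^{-1}=\pm\Psi_{C,\bar\ts}$. Here the left side is an $S^1$-map on the sphere of the conjugate vector space. This is immediate from the construction: charge conjugation identifies the Seiberg-Witten maps of $\ts$ and $\bar\ts$, and restricts to $j$ on the boundary.
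\end{enumerate}

Write $\cH_*(Y,\s)=\cH_*(\SWF(Y,\s))$ and $\cH_*(Y)=\bigoplus_\s\cH_*(Y,\s)$. These groups vanish in large degrees. By the index theorem, the number $\frac14(c_1^2-\sigma)$ of a $\spinc$ filling of $(Y,\s)$ has a residue $\rho(Y,\s)\in\Q/2\Z$ which is independent of the filling. Call $Y$ \emph{even} if each $\cH_*(Y,\s)$ is supported in degrees congruent to $\rho(Y,\s)$. A cobordism changes $\rho$ by $2q$, while \eqref{eq:bf} changes degrees by $2q-b^+$. Hence
\begin{equation}\label{eq:parity}
\text{a cobordism with } b^+=1 \text{ between even manifolds induces zero on } \cH_* .
\end{equation}

\subsection{The surgery exact triangle}

Let $Y_1$ be obtained from $Y_0$ by surgery on a framed knot, and $Y_2$ by surgery with the framing increased by one. Assume all three are rational homology spheres. Let $C_1\colon Y_1\to Y_2$ be the $2$-handle cobordism along a $(-1)$-framed meridian of the knot, and $C_2\colon Y_2\to Y_0$ the one along a $0$-framed meridian. Put $\cH_\bullet=\prod_m\cH_m$.

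\begin{theorem}[Sasahira-Stoffregen \cite{SS}]\label{thm:triangle}
The sequence
\[
\cH_\bullet(Y_1)\xrightarrow{F_1}\cH_\bullet(Y_2)\xrightarrow{F_2}\cH_\bullet(Y_0)
\]
is exact, where $F_i=\sum_\ts\pm(\Psi_{C_i,\ts})_*$ for suitable signs, summed over the $\spinc$-structures on $C_i$.
\end{theorem}

This is one third of their triangle, for the homology theory $\cH_*$. We take the statement from \cite[Section 3.6]{DSS}, where it is likewise an external input; we have not consulted \cite{SS} itself.

\subsection{Ranks}

\begin{theorem}\label{thm:ranks}
Let $\Gamma$ be an AR tree or a rational forest. Then $\cH_*(Y_\Gamma,\s)$ and $R(\Gamma,[k])$ are abstractly isomorphic as graded abelian groups. In particular, $Y_\Gamma$ is even.
\end{theorem}

This combines published results as follows. N\'emethi \cite[Theorem 8.3]{Nem05} shows that $\mathit{HF}^+_{-m}(-Y_\Gamma,\s)$ is isomorphic to the dual of $R_m$. The case of a rational forest follows, since connected sums of L-spaces are L-spaces and correction terms add. By \cite[Theorem 1.2.1 and Corollary 1.2.4]{LM}, which incorporates \cite{KLT}, the group $\mathit{HF}^+(-Y_\Gamma,\s)$ is the Borel homology of $\SWF(-Y_\Gamma,\s)$ up to a grading shift. The shift is zero, since the isomorphisms of \cite{CGH,Taubes} respect absolute gradings \cite{CG,HR,Ramos}. Finally, $\SWF(-Y_\Gamma,\s)$ is dual to $\SWF(Y_\Gamma,\s)$, and we apply the universal coefficient theorem. None of this says anything about Bauer-Furuta maps.

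\section{The $S^1$-equivariant Equivalence}\label{sec:circle}

Fix an identification of the $S^1$-fixed part of each $\SWF(Y_\Gamma,\s)$ with $S^0$. Let
\[
f_k=\pm\Psi_{W_\Gamma,k}\colon S[w(k)]\to\SWF(Y_\Gamma,\s),
\]
with the sign chosen so that $f_k$ has degree one on fixed points. Let $\xi_k\in\cH_{w(k)}(Y_\Gamma,\s)$ be the image of the fundamental class.

\subsection{Deleting spheres}

\begin{lemma}\label{lem:delete}
Let $W$ be a negative-definite filling of a rational homology sphere, with $b_1(W)=0$. Let $E_1,\dots,E_r\subset W$ be disjoint spheres of negative square. Let $N$ be the union of their tubular neighborhoods, joined by thickened arcs into a boundary sum (a ball if $r=0$). Then for every $\ts$, the domain of $\Psi_{W\setminus N,\ts}$ is a sphere, and
\[
\Psi_{W,\ts}=\pm\Psi_{W\setminus N,\ts}\circ U^e\quad\text{for some } e\ge0 .
\]
If $|\langle c_1(\ts),E_i\rangle|\le|E_i^2|$ for all $i$, then $e=0$.
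\end{lemma}

\begin{proof}
The boundary of $N$ is a connected sum of lens spaces, so it has a metric of positive scalar curvature \cite{GL}. By \ref{b:psc} its spectrum is a sphere $S[d]$. By \ref{b:local} and \eqref{eq:hopf} we have $\Psi_{N,\ts}=\pm U^e$, and \ref{b:glue} gives the formula.

Now $N$ is the plumbing on a graph with no edges, and $2e=d-w(\ts|_N)$. By Theorem~\ref{thm:ranks}, $d$ is the largest weight in the class of $\ts|_N$. Within this class, $\langle c_1,E_i\rangle$ varies by multiples of $2E_i^2$. So the stated inequalities imply $w(\ts|_N)=d$.
\end{proof}

\begin{corollary}\label{cor:relations}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $k'=k\pm2v^*$ and $w(k')\ge w(k)$, then $f_k=f_{k'}\circ U^{(w(k')-w(k))/2}$.
\item Every Bauer-Furuta map of $W_\Gamma\#\overline{\mathbb{CP}}{}^2$ has the form $\pm f_k\circ U^e$.
\end{enumerate}
\end{corollary}

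\begin{proof}
For (a), delete $E_v$. The structures $k$ and $k'$ agree on the complement, so $f_k=\pm g\circ U^e$ and $f_{k'}=\pm g\circ U^{e'}$ for a single map $g$. Comparing domains gives $2(e-e')=w(k')-w(k)$. Comparing degrees on fixed points shows that the signs agree.

For (b), delete the exceptional sphere. The complement is $W_\Gamma$ minus a ball, whose maps are the $\pm f_k$ by the case $r=0$ of the lemma.
\end{proof}

By (a), the assignment $k\mapsto f_k$ extends to a map of graded $\Z[U]$-modules
\begin{equation}\label{eq:homotopy}
R\to\bigoplus_m\,[S[m],\SWF(Y_\Gamma,\s)]_{S^1},
\end{equation}
where $U$ acts on the right by precomposition. Passing to homology gives
\[
\T\colon R\to\cH_*(Y_\Gamma,\s),\qquad k\mapsto\xi_k .
\]

\subsection{Generation}

\begin{proposition}\label{prop:generate}
If $\Gamma$ is AR, then $\T$ is an isomorphism for every $\s$.
\end{proposition}

\begin{proof}
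By Theorem~\ref{thm:ranks}, in each degree $\T$ is a map between free abelian groups of the same finite rank. So it suffices to show that the classes $\xi_k$ generate $\cH_*(Y_\Gamma)$ over $\Z[U]$.

Suppose first that $\Gamma$ is rational, and let $k$ have maximal weight in its class. The nonzero groups $\cH_m(Y_\Gamma,\s)$ are those with $m=w(k)-2e$ for $e\ge0$, and each is infinite cyclic. Since $f_k$ is local, $\xi_k$ freely generates $U^{-1}\cH_*(Y_\Gamma,\s)$ over $\Z[U,U^{-1}]$. Hence $U^e\xi_k$ is not divisible by any integer greater than one, and so generates its group.

A general AR graph is reached from a rational graph $\Gamma_0$ by raising the framing of a vertex $v$ one unit at a time, and all the intermediate graphs are negative-definite and AR. Let $\Gamma$ and $\Gamma^+$ be consecutive graphs in this sequence, and assume the claim for $\Gamma$. We apply Theorem~\ref{thm:triangle} to
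\[
Y_0=Y_{\Gamma-v},\qquad Y_1=Y_\Gamma,\qquad Y_2=Y_{\Gamma^+}.
\]
The forest $\Gamma-v$ is a subgraph of $\Gamma_0$, so it is rational. Thus $Y_0$ and $Y_2$ are even.

The manifold $W_{\Gamma^+}\cup C_2$ contains a sphere of square zero meeting $E_v$ once, so it is indefinite. Since $W_{\Gamma^+}$ is negative-definite and $b_2(C_2)=1$, we get $b^+(C_2)=1$. By \eqref{eq:parity} we have $F_2=0$, and so $F_1$ is onto.

Each homogeneous element of $\cH_*(Y_{\Gamma^+})$ is therefore a sum of terms $(\Psi_{C_1,\ts})_*(y)$ with $y\in\cH_*(Y_\Gamma)$ homogeneous. The sum is finite, because $C_1$ is negative-definite and $\cH_*(Y_\Gamma)$ vanishes in large degrees. By assumption, each $y$ is a $\Z[U]$-combination of the $\xi_k$. Blowing down the $(-1)$-framed meridian gives
\[
W_\Gamma\cup C_1\cong W_{\Gamma^+}\#\overline{\mathbb{CP}}{}^2 .
\]
So by \ref{b:glue} and Corollary~\ref{cor:relations}(b), each nonzero class $(\Psi_{C_1,\ts})_*(\xi_k)$ equals $\pm U^e\xi_{k^+}$ for a characteristic vector $k^+$ of $\Gamma^+$. This proves the claim for $\Gamma^+$.
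\end{proof}

\subsection{Proof of Theorem~\ref{thm:circle}}

\begin{lemma}\label{lem:assemble}
For any chain $c$ we have $\cH_*(\Hty(c))=R(c)$, where $x_i$ is the class of the $i$th sphere. Suppose $g_i\colon S[w(k_i)]\to X$ are $S^1$-maps such that $g_{i-1}$ and $g_i$ are stably homotopic on $S[a_i]$ for each $i$. Then, after suspension, any representative of $g_0$ extends to a map $\Hty(c)\to X$ which is homotopic to $g_i$ on the $i$th sphere.
\end{lemma}

\begin{proof}
Attach the spheres one at a time. The inclusion $S[a_i]\to S[w(k_i)]$ is injective on $\cH_*$. So by Mayer-Vietoris, the $i$th attachment adds the generator $x_i$ and the $i$th relation. For the second claim, suspend until all the maps and homotopies are defined on spaces. At the $i$th step, use the homotopy extension property to make $g_i$ agree on $S[a_i]$ with the map already constructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
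Let $c$ present $R$. Its relations hold in $R$, so by \eqref{eq:homotopy} the maps $f_{k_i}$ satisfy the hypothesis of Lemma~\ref{lem:assemble}. We obtain a map $\Hty(c)\to\SWF(Y_\Gamma,\s)$ which induces $\T$ on co-Borel homology. It is local, because $f_{k_0}$ is local and the fixed set of $\Hty(c)$ lies in the initial sphere. By Proposition~\ref{prop:generate} and Lemma~\ref{lem:whitehead}, it is an equivalence.
\end{proof}

\begin{remark}\label{rem:cubes}
Section 5.1 of \cite{DSS} gives a larger model $X$. It is glued from pieces $S[w(\square)]\wedge\square_+$, one for each cube $\square$ of $L_\ell$, where $\ell\ll0$ and $w(\square)$ is the least weight of a vertex of $\square$. The same argument identifies $X$ with $\Hty(c)$.

Indeed, filter $X$ by the dimension of the cubes. In degree $m$, the first page of the spectral sequence for $\cH_*$ is the cellular chain complex of $L_{\max(m,\ell)}$. The components of this complex are acyclic, so $\cH_*(X)=R$, with $k$ the class of its vertex sphere. The inclusions of the vertex spheres are local, and the edge cylinders show that they satisfy \eqref{eq:edge}. Lemmas~\ref{lem:assemble} and \ref{lem:whitehead} now give $\Hty(c)\simeq X$.
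\end{remark}

\section{The $\Pin(2)$-equivariant Equivalence}\label{sec:pin}

\subsection{Symmetric chains}\label{sec:symmetric}

Let $\s$ be self-conjugate. Then $k-(-k)$ lies in the span of the $2v^*$, so $[k]$ contains $\sum_{v\in I}v^*$ for a unique set of vertices $I$, the \emph{Wu set}. Since this vector is characteristic, every vertex of $I$ has an even number of neighbors in $I$. A forest with an edge has a vertex of valence one, so the spheres $E_v$ with $v\in I$ are disjoint. The vectors $\sum_{v\in I}\pm v^*$ are the vertices of the \emph{Wu cube}, which is centered at the origin. They all have the same weight, and so are equal in $R$.

Call a chain
\[
c=(k_{-n},a_n,\dots,a_1,k_0,a_1,\dots,a_n,k_n)
\]
\emph{symmetric} if $k_0$ is a vertex of the Wu cube and $k_{-i}=-k_i$ for $i\geq1$.

The graded root gives a symmetric chain presenting $R$; compare \cite{Dai}. To see this, note that a component of $L_m$ preserved by $k\mapsto-k$ is acyclic. By the Lefschetz theorem it contains the origin, and hence the Wu cube. So the invariant vertices of the root are the $U^ek_0$, and all other branches come in mirror pairs. Draw the root symmetrically and list its leaves, counting $k_0$ as a central leaf. An almost $J$-invariant path as in \cite[Section 6.1]{DSS} also gives a symmetric chain, once its part in the Wu cube is contracted to a vertex.

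Given a symmetric chain $c$, choose the cutoff with $w(k_0)-\ell\in4\Z$. Let $X_+$ be the space underlying $\Hty(k_0,a_1,\dots,k_n)$. Its initial sphere $S_0$ is the compactification of $\bbH^{(w(k_0)-\ell)/4}$, and so carries a $G$-action. Form the $G$-space
\begin{equation}\label{eq:pushout}
X=S_0\cup_{G_+\wedge_{S^1}S_0}\left(G_+\wedge_{S^1}X_+\right)=X_+\cup_{S_0}jX_+ ,
\end{equation}
and put $\Hty_G(c)=\Sigma^{(\ell/4)\bbH}X$. This is the $\Pin(2)$-lattice spectrum of \cite[Section 6.2]{DSS}, with the central cylinder $S_0\wedge[-1,1]_+$ used there collapsed to $S_0$. The collapse is a $G$-homotopy equivalence, since $S_0\subset X_+$ is a cofibration.

As an $S^1$-spectrum, $\Hty_G(c)$ is glued from the spheres of $c$ along complex-linear inclusions. Its co-Borel homology is therefore $R(c)$, as in Lemma~\ref{lem:assemble}.

\subsection{The central sphere}

\begin{lemma}\label{lem:wu}
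Let $k_0$ be a vertex of the Wu cube. Up to sign, $f_{k_0}$ underlies a local $G$-map
\[
g\colon S^{(w(k_0)/4)\bbH}\to\SWF(Y_\Gamma,\s).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:delete} to the disjoint spheres $E_v$ with $v\in I$. We have $k_0(E_v)=\pm E_v^2$ for each of them, so $e=0$ and
\[
f_{k_0}=\pm\Psi_{W_\Gamma\setminus N,\,k_0}.
\]
The class $k_0$ is dual to a union of spheres in $N$, so it vanishes in $H^2(W_\Gamma\setminus N;\Z)$. Thus the $\spinc$-structure on $W_\Gamma\setminus N$ comes from a spin structure. By \ref{b:local} its Bauer-Furuta map underlies a local $G$-map, and by \ref{b:psc} the domain is a quaternionic sphere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pin}}

\begin{proof}
Let $c$ be a symmetric chain presenting $R$. After negating all the $f_k$ if necessary, we may assume that $g$ lifts $f_{k_0}$. Suspend by a large $G$-representation, which we omit from the notation, and represent $g$ by a $G$-map on $S_0$. By \eqref{eq:homotopy} and Lemma~\ref{lem:assemble}, it extends to an $S^1$-map $F$ on $X_+$ which is homotopic to $f_{k_i}$ on the $i$th sphere.

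Set $F(jx)=jF(x)$ for $x\in X_+$. This is consistent on $S_0$ because $g$ is equivariant. So by \eqref{eq:pushout} we obtain a $G$-map
\[
F\colon\Hty_G(c)\to\SWF(Y_\Gamma,\s).
\]
It is local, since the $S^1$-fixed set of $X$ lies in $S_0$.

By \ref{b:conj}, the restriction of $F$ to the $(-i)$th sphere is $jf_{k_i}j^{-1}=\pm f_{k_{-i}}$. Hence the image of $F_*$ contains $\T(k_i)$ for all $-n\le i\le n$, and these classes generate $\cH_*(Y_\Gamma,\s)$ by Proposition~\ref{prop:generate}. In each degree, $F_*$ is thus a surjection between free abelian groups of the same finite rank, and so an isomorphism. By Lemma~\ref{lem:whitehead}, $F$ is a $\Pin(2)$-equivalence.
\end{proof}

\begin{thebibliography}{Nem08}

\bibitem[BF04]{BF} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants: I}, Invent. Math. \textbf{155} (2004), 1--19.

\bibitem[CG13]{CG} D.~Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg-Witten Floer cohomology}, Algebr. Geom. Topol. \textbf{13} (2013).

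\bibitem[CGH24]{CGH} V.~Colin, P.~Ghiggini, and K.~Honda, \emph{The equivalence of Heegaard Floer homology and embedded contact homology}, I--III, Publ. Math. IH\'ES \textbf{139} (2024).

\bibitem[Dai18]{Dai} I.~Dai, \emph{On the Pin(2)-equivariant monopole Floer homology of plumbed 3-manifolds}, Michigan Math. J. \textbf{67} (2018).

\bibitem[DSS23]{DSS} I.~Dai, H.~Sasahira, and M.~Stoffregen, \emph{Lattice homology and Seiberg-Witten Floer spectra}, arXiv:2309.01253.

\bibitem[Fur01]{Furuta} M.~Furuta, \emph{Monopole equation and the $\frac{11}{8}$-conjecture}, Math. Res. Lett. \textbf{8} (2001), 279--291.

\bibitem[GL80]{GL} M.~Gromov and H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem[Hak26]{Hakamada} E.~Hakamada, \emph{On intersection forms of spin 4-manifolds with AR homology sphere boundary}, arXiv:2609.35931.

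\bibitem[HR17]{HR} Y.~Huang and V.~G.~B.~Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. \textbf{15} (2017).

\bibitem[Jo26]{Jo} W.~Jo, \emph{Real Fr{\o}yshov invariants and lattice homology}, arXiv:2611.24670.

\bibitem[Kha15]{Khandhawit} T.~Khandhawit, \emph{A new gauge slice for the relative Bauer-Furuta invariants}, Geom. Topol. \textbf{19} (2015), 1631--1655.

\bibitem[KLS23]{KLS} T.~Khandhawit, J.~Lin, and H.~Sasahira, \emph{Unfolded Seiberg-Witten Floer spectra, II: Relative invariants and the gluing theorem}, J. Differential Geom. \textbf{124} (2023).

\bibitem[KLT20]{KLT} \c{C}.~Kutluhan, Y.-J.~Lee, and C.~H.~Taubes, \emph{HF$=$HM}, I--V, Geom. Topol. \textbf{24} (2020).

\bibitem[KPT24]{KPT} S.~Kang, J.~Park, and M.~Taniguchi, \emph{Cables of the figure-eight knot via real Fr{\o}yshov invariants}, arXiv preprint (2024).

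\bibitem[LM18]{LM} T.~Lidman and C.~Manolescu, \emph{The equivalence of two Seiberg-Witten Floer homologies}, Ast\'erisque \textbf{399} (2018).

\bibitem[Man03]{Man03} C.~Manolescu, \emph{Seiberg-Witten-Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. \textbf{7} (2003), 889--932.

\bibitem[Man07]{Man07} C.~Manolescu, \emph{A gluing theorem for the relative Bauer-Furuta invariants}, J. Differential Geom. \textbf{76} (2007), 117--153.

\bibitem[Man16]{Man16} C.~Manolescu, \emph{Pin(2)-equivariant Seiberg-Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem[Nem05]{Nem05} A.~N\'emethi, \emph{On the Ozsv\'ath-Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. \textbf{9} (2005), 991--1042.

\bibitem[Nem08]{Nem08} A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

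\bibitem[OS03]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003), 185--224.

\bibitem[Ram18]{Ramos} V.~G.~B.~Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. \textbf{9} (2018).

\bibitem[Sav02]{Saveliev} N.~Saveliev, \emph{Fukumoto-Furuta invariants of plumbed homology 3-spheres}, Pacific J. Math. \textbf{205} (2002).

\bibitem[SS]{SS} H.~Sasahira and M.~Stoffregen, work on the surgery exact triangle for Seiberg-Witten Floer spectra, as stated in \cite[Section 3.6]{DSS}.

\bibitem[Tau10]{Taubes} C.~H.~Taubes, \emph{Embedded contact homology and Seiberg-Witten Floer cohomology}, I--V, Geom. Topol. \textbf{14} (2010).

\end{thebibliography}

\end{document}
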